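\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,booktabs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Packing $k$-partite $k$-graphs in sparse hosts]{Packing $k$-partite $k$-graphs in subgraphs of sparse random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mycroft found the asymptotic minimum codegree which forces a perfect $K$-packing when $K$ is a complete $k$-partite $k$-graph, and gave upper bounds for all other $k$-partite $K$. We strengthen these theorems by showing that, for every $k\ge 3$, they hold with the same constants for subgraphs of the sparse random $k$-graph $G^k(n,p)$. For complete $K$ our range of $p$ is best possible up to a constant factor. For example, if $K$ has $b$ vertices, $e$ edges and no vertex class of size one, then the range is $p\ge Cn^{-(b-k-1)/(e-2)}$. For smaller $p$ we determine, up to a constant factor, how many vertices may have to remain uncovered. The proof uses no absorbers; it rests on a container lemma for hypergraphs without a near-perfect matching.
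\end{abstract}
\maketitle

\section{Introduction}

\subsection{Basic notions}
A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices; we identify it with its edge set when convenient. A \emph{$K$-packing} in a $k$-graph $H$ is a set of copies of $K$ in $H$, no two of which share a vertex. It \emph{misses} the vertices which lie in none of these copies, and is \emph{perfect} if it misses no vertex. The \emph{degree} $\deg_H(S)$ of a set $S$ counts the edges containing $S$, and the \emph{minimum codegree} $\delta(H)$ is the least degree of a $(k-1)$-set. For $n$ divisible by $|V(K)|$, let $\delta(K,n)$ be the least minimum codegree which forces a perfect $K$-packing in a $k$-graph on $n$ vertices, and put
$$\delta^*(K):=\limsup_{n\to\infty}\delta(K,n)/n .$$

The random $k$-graph $G^k(n,p)$ has vertex set $[n]$, and each $k$-set is an edge independently with probability $p$. We study the following \emph{local resilience} problem, in the sense of Sudakov and Vu~\cite{SV}. An adversary inspects $G^k(n,p)$ and then deletes edges, but must leave every $(k-1)$-set with degree at least $\delta pn$. For which $\delta$ and $p$ is a perfect $K$-packing sure to survive? When $p=1$ this is the problem of finding $\delta^*(K)$.

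\subsection{Perfect packings in dense hypergraphs}
Let $K$ be a $k$-graph with at least one edge. A \emph{realisation} of $K$ splits $V(K)$ into $k$ classes so that each edge has one vertex in each class. We call $K$ \emph{$k$-partite} if it has a realisation, and \emph{complete $k$-partite} if moreover every $k$-set with one vertex in each class is an edge. Let $\mc S(K)$ be the set of class sizes occurring in realisations of $K$, and let $\sigma(K):=\min \mc S(K)/|V(K)|$. Let $\gcd(K)$ be the greatest common divisor of all differences between two class sizes of a common realisation, provided that these are not all zero. Our starting point is the following result.

\begin{theo}[Mycroft {\cite[Theorems 1.1--1.3 and 1.5]{M}}]\label{dense}
Let $k\ge3$ and let $K$ be a $k$-partite $k$-graph.
\begin{enumerate}[(i)]
\item We have $\delta^*(K)\le 1/2$. If $\gcd(K)=1$ then $\delta^*(K)\le\sigma(K)$. If $\gcd(\mc S(K))=1$ and $\gcd(K)>1$ has least prime factor $q$, then $\delta^*(K)\le\max\{\sigma(K),1/q\}$.
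\item There is an integer $\ell(K)$ such that, for any $\alpha>0$ and all large $n$, every $k$-graph $H$ on $n$ vertices with $\delta(H)\ge(\sigma(K)+\alpha)n$ has a $K$-packing missing at most $\ell(K)$ vertices.
\end{enumerate}
\end{theo}

Mycroft also showed that for complete $K$ the best applicable bound in (i), and the constant $\sigma(K)$ in (ii), cannot be lowered. The error terms were later sharpened for many complete $K$ by Gao, Han and Zhao~\cite{GHZ} and by Hou, Liu and Ma~\cite{HLM}, and Lang~\cite{La} recovered the asymptotic bounds from a general framework. All of this work concerns hosts of linear codegree.

\subsection{Perfect packings in random hypergraphs: known results}
For graphs, Balogh, Lee and Samotij~\cite{BLS} studied the resilience problem for triangles, and Truji\'c~\cite{T} for longer cycles. For a general graph $K$, Nenadov and \v Skori\'c~\cite{NS} gave upper and lower bounds on the number of missed vertices, which in general do not match.

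For $k\ge3$ the closest results concern matchings. Ferber and Hirschfeld~\cite{FH} proved that if $p\ge C\log n/n$ then, with high probability, codegree $(1/2+\alpha)pn$ forces a perfect matching in a subgraph of $G^k(n,p)$. Ferber and Kwan~\cite{FK} treated other notions of degree, and Allen, Parczyk and Pfenninger~\cite{APP} proved a codegree result for tight Hamilton cycles. Packings in random subgraphs of a fixed dense $k$-graph have also been studied (see~\cite{JLS}), but there the adversary has to move before the random edges are revealed. We know of no published resilience version of Theorem~\ref{dense} for general $K$.

\subsection{Perfect packings in random hypergraphs: new results}
Let $K$ be a complete $k$-partite $k$-graph. We always write $b_1\le\dots\le b_k$ for its class sizes, $b:=b_1+\dots+b_k$ and $e:=b_1\cdots b_k$. Define
$$
p_K:=\begin{cases}
\log n/n & \text{if } b_{k-1}=1,\\
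n^{-(b-k)/(e-1)} & \text{if } b_1=1<b_{k-1},\\
n^{-(b-k-1)/(e-2)} & \text{if } b_1\ge2.
\end{cases}
$$
Every $k$-partite $k$-graph is a spanning subgraph of a complete one, so our main theorem applies to all of them. As usual, `a.a.s.' means with probability tending to $1$ as $n\to\infty$.

\begin{theo}\label{main}
Let $k\ge3$, let $K'$ be a complete $k$-partite $k$-graph on $b$ vertices, and let $K$ be a spanning subgraph of $K'$ with at least one edge. For any $\alpha>0$ there exists $C$ such that, if $p\ge Cp_{K'}$, then a.a.s.\ the following statements hold for every spanning subgraph $H$ of $G^k(n,p)$.
\begin{enumerate}[(i)]
\item If $b$ divides $n$ and $\delta(H)\ge(\delta^*(K)+\alpha)pn$, then $H$ has a perfect $K$-packing.
\item If $\delta(H)\ge(\sigma(K)+\alpha)pn$, then $H$ has a $K$-packing missing at most $\ell(K)$ vertices.
\end{enumerate}
If every edge of $K$ contains a vertex of degree one, then $p\ge C\log n/n$ suffices.
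\end{theo}

So each bound of Theorem~\ref{dense} remains valid with $pn$ in place of $n$. Part (i) holds with the true dense threshold $\delta^*(K)$, even where its value is unknown. The last sentence covers loose cycles, whose dense thresholds were found in~\cite[Theorem 1.4]{M}, and for a single edge it recovers the theorem of~\cite{FH}. We stress that the dense results are an input to our proof, and we do not improve their constants.

For complete $K$ the condition on $p$ cannot be weakened by more than a constant factor. If $b_{k-1}=1$, this is because $G^k(n,p)$ a.a.s.\ has minimum codegree zero when $p\le\log n/(2n)$. In all other cases it follows from our second theorem, which also describes what happens below $p_K$. Put
$$\lambda=\lambda(p):=n^{k+1-b}p^{1-e}.$$

\begin{theo}\label{below}
Let $k\ge3$ and let $K$ be a complete $k$-partite $k$-graph with $b_{k-1}\ge2$. For any $\alpha>0$ there exist $c,C>0$ such that the following statements hold a.a.s.
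\begin{enumerate}[(i)]
\item For any $p$, every spanning subgraph $H$ of $G^k(n,p)$ with $\delta(H)\ge(\sigma(K)+\alpha)pn$ has a $K$-packing missing at most $\ell(K)+C\lambda$ vertices.
\item If $C\log n/n\le p\le cp_K$, then $G^k(n,p)$ has a spanning subgraph $H$ with $\delta(H)\ge(1-\alpha)pn$ in which at least $c\min\{n,\lambda\}$ vertices lie in no copy of $K$.
\end{enumerate}
\end{theo}

Table~\ref{tab} collects these results for $b_1\ge2$. In this case $\lambda(p_K)=1/p_K$, so the number of missed vertices falls from a power of $n$ to zero while $p$ grows by only a constant factor. For the octahedron, with $k=3$ and class sizes $2,2,2$, this number has order $n^{-2}p^{-7}$ for $n^{-3/7}\le p\le cn^{-1/3}$ and is zero for $p\ge Cn^{-1/3}$.

\begin{table}[ht]
\begin{tabular}{cc}
\toprule
Range of $p$ & Vertices missed in the worst case\\
\midrule
$C\log n/n\le p\le n^{-(b-k)/(e-1)}$ & $\Theta(n)$\\
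$n^{-(b-k)/(e-1)}\le p\le cp_K$ & $\Theta(n^{k+1-b}p^{1-e})$\\
$p\ge Cp_K$ & $0$\\
\bottomrule
\end{tabular}
\medskip
\caption{Largest $K$-packings in spanning subgraphs of $G^k(n,p)$ of minimum codegree at least $\delta pn$. Here $K$ is complete with $b_1\ge 2$, $b$ divides $n$, and $\delta^*(K)<\delta<1$ is fixed.}\label{tab}
\end{table}

\subsection{Layout of the paper}
Section~\ref{sec:ex} contains the constructions, including the proof of Theorem~\ref{below}(ii). In Section~\ref{sec:red} the remaining assertions are reduced to a transference lemma and a covering lemma, whose proofs are sketched in Section~\ref{sec:out}. Section~\ref{sec:cont} gives the form of the container theorem which we use, and Section~\ref{sec:ing} supplies the other ingredients. The two lemmas are proved in Section~\ref{sec:pf}, and Section~\ref{sec:conc} discusses what remains open.

\subsection{Notation}
We write $G$ for $G^k(n,p)$, and $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\sm\{v\}$. The \emph{link} $H_v$ consists of the $(k-1)$-sets $S$ with $S+v\in H$. For an $r$-graph $F$, let $m(F)$ be the least $m\ge1$ such that any $j\ge1$ edges of $F$ span at least $r+(j-1)/m$ vertices. Constants in a hierarchy $x\ll y$ are chosen from right to left, $n$ is always large, and we ignore rounding where it is harmless. Implied constants in $O(\cdot)$ depend only on $K$ unless we say otherwise. The letter $e$ never denotes Euler's number.

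If $Z$ is a sum of independent $[0,1]$-valued variables with mean at most $\mu$, then Chernoff's bounds give, for $x>0$,
\begin{equation}\label{chern}
\Prob(Z\ge\mu+x)\le\exp\Big(-\frac{x^2}{2\mu+x}\Big)\quad\text{and}\quad\Prob(Z\ge2\mu+x)\le\exp(-x).
\end{equation}

\section{Extremal examples}\label{sec:ex}

We begin with a remark on thinning. Suppose that $C\log n/n\le p\le p_1$, where $C$ is large in terms of $\alpha$ and $k$, and that $\delta(H_1)\ge\beta p_1n$ for some $\beta\le 1$. If each edge of $H_1$ is kept independently with probability $p/p_1$, then by Chernoff's bound the result a.a.s.\ has minimum codegree at least $(\beta-\alpha/2)pn$. Take $p_1=1$ and let $H_1$ be a dense extremal example. This shows that $\delta^*(K)$ cannot be lowered in Theorem~\ref{main}(i), and that for complete $K$ the same is true of $\sigma(K)$ in Theorem~\ref{main}(ii).

For Theorem~\ref{below}(ii) we need two tools, both of which are used again later.

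\begin{fact}\label{bal}
Let $k\ge2$ and $\kappa\in\{0,1\}$, and let $K$ be a complete $k$-partite $k$-graph with $b>k+\kappa$. If a complete $k$-partite subgraph of $K$ has $b'\ge k+\kappa$ vertices and $e'$ edges, then
$$e'-1-\kappa\le\frac{e-1-\kappa}{b-k-\kappa}\,(b'-k-\kappa).$$
\end{fact}

\begin{proof}
Both sides vanish if $b'=k+\kappa$. Otherwise it suffices to check that the ratio $(e'-1-\kappa)/(b'-k-\kappa)$ does not decrease when a vertex is added to the subgraph. Let the class sizes be $c_1,\dots,c_k$. A new vertex in class $i$ brings $P:=\prod_{j\ne i}c_j$ new edges, so we need
$$c_iP-1-\kappa\le(c_i-1+y-\kappa)P,\qquad\text{where } y:=\sum_{j\ne i}(c_j-1).$$
This is clear if $y>\kappa$. If $y\le\kappa$ then $P=1+y$, and equality holds.
\end{proof}

In particular $m(K)=(e-1)/(b-k)$ whenever $e\ge2$. By considering the subgraphs with two or three classes of size two and all others of size one, we see that $m(K)\ge3/2$ if $b_{k-1}\ge2$, and that $p_K\ge n^{-1/3}$ if $k\ge3$ and $b_1\ge2$. Also $p_K\ge n^{-1/m(K)}$ in all cases.

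The second tool is the polynomial concentration inequality of Kim and Vu, with its deviation parameter set to $\log^2n$.

\begin{theo}[\cite{KV}]\label{kv}
Fix $k$, $r$ and $\xi>0$. Let $\mc F$ be a multiset of subsets of $\binom{[n]}k$, each of size at most $r$, and put $\mu_F:=\sum_{A\in\mc F,\,A\supseteq F}p^{|A\sm F|}$. Suppose that $\mu_\emptyset\le M$ and that $\mu_F\le n^{-\xi}M$ for all $F\ne\emptyset$. Then with probability $1-n^{-\omega(1)}$ at most $2M$ members of $\mc F$ are contained in $G$.
\end{theo}

The next proof adapts the deletion argument of Nenadov and \v Skori\'c~\cite{NS} for graphs. The preliminary deletion at crowded sets serves to avoid a logarithmic loss near $p_K$.

\begin{proof}[Proof of Theorem~\ref{below}(ii)]
Choose $c,1/C\ll c_1\ll c_0,1/D\ll\alpha,1/b$, and put $m:=m(K)$ and $\rho:=np^m$. Then $\rho^{b-k}=n/\lambda$. Any $y\ge k$ vertices of $K$ span at most $1+m(y-k)$ edges, so
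\begin{equation}\label{outside}
\text{at least $m(b-y)$ edges of $K$ do not lie inside these $y$ vertices.}
\end{equation}
If $p\ge c_0n^{-1/m}$ then $pn\ge n^{1/4}$, and a.a.s.\ $\delta(G)\ge(1-\alpha/4)pn$.

\step{Small $p$:}
First let $p=c_0n^{-1/m}$. Fix a $(k-1)$-set $S$, and apply Theorem~\ref{kv} to the edge sets of the copies of $K$ whose vertex sets contain $S$. We have $\mu_\emptyset=O(n^{b-k+1}p^e)=O(c_0pn)$. If $F\ne\emptyset$, then $S\cup\bigcup F$ has some size $y\ge k$, and \eqref{outside} gives $\mu_F=O(\rho^{b-y})=O(1)$. So a.a.s.\ every $S$ lies in $O(c_0pn)$ copies of $K$ in $G$. Deleting every edge which lies in a copy of $K$ leaves a $K$-free subgraph of minimum codegree at least $(1-\alpha/2)pn$. By thinning, this settles the whole range $C\log n/n\le p\le c_0n^{-1/m}$, and with it the case $b_1=1$.

\step{Larger $p$:}
Now let $b_1\ge2$ and $c_0n^{-1/m}\le p\le cp_K$. Fix a set $X$ of $x:=\lceil c_1\lambda\rceil$ vertices. Since $\lambda p=(p_K/p)^{e-2}$ and $\lambda\le c_0^{1-e}n$, we have $xp\ge1$ and $x\le2c_1\lambda\le n/D$. For a $(k-1)$-set $S$ let $N_S:=\{v\in X:S+v\in G\}$, and call $S$ \emph{crowded} if $|N_S|>Dxp$. Form $G'$ from $G$ by deleting $S+v$ for every crowded $S$ and every $v\in N_S$. Then form $H$ from $G'$ by deleting every edge $f$ which lies in a copy of $K$ in $G'$ having a vertex in $X\sm f$. As $b_1\ge2$, each vertex of $K$ is avoided by some edge of $K$. So no copy of $K$ in $H$ meets $X$.

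It remains to bound the loss of degree at a $(k-1)$-set $S$. Suppose that $S+w$ is lost in the first deletion. Then either $w\in N_S$, or $w\notin X$ and $S-v+w$ is crowded for some $v\in S\cap X$. For fixed $v$, the events `$S+w\in G$ and $S-v+w$ is crowded', where $w\notin X\cup S$, depend on disjoint sets of edges. Each has probability at most $p/(D-1)$, by Markov's inequality and $xp\ge1$. So by \eqref{chern}, a.a.s.\ every $S$ loses $O(pn/D)$ edges in the first deletion.

For the second deletion, condition on $N_S$. Let $N':=\emptyset$ if $S$ is crowded and $N':=N_S$ otherwise. Consider the potential copies of $K$ which contain $S$ and a vertex of $X\sm S$, and in which every edge $S+v$ with $v\in X$ has $v\in N'$. Let $\mc F$ consist of their edge sets, with these already exposed edges left out.

To estimate $\mu_F$, let $R:=S\cup\bigcup F$ and $y:=|R|$, and choose the other $b-y$ vertices of the copy. A vertex $v\in X$ for which $S+v$ is an edge of the copy has at most $Dxp=(Dx/n)\cdot np$ choices, which accounts for the factor $p$ of that edge. Any other vertex of $X$ has at most $x$ choices. Hence $\mu_F=O(n^{b-y}p^z)$, where $z$ is the least possible number of edges not inside $R$, and we gain a further factor $Dx/n$ if $R\cap X\subseteq S$. This gives $\mu_\emptyset=O(Dxn^{b-k}p^e)=O(Dc_1pn)$. If $y=k$, then $F=\{S+w\}$ with $w\notin X$, and so $\mu_F=O(Dx\rho^{b-k}/n)=O(1)$. If $y>k$, then \eqref{outside} and $\rho^{b-k}=n/\lambda\le pn$ give
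$$\mu_F=O(1+\rho^{b-k-1})=O\big((pn)^{1-1/(b-k)}\big).$$
By Theorem~\ref{kv}, a.a.s.\ every $S$ loses $O(Dc_1pn)$ edges in the second deletion. Therefore $\delta(H)\ge(1-\alpha)pn$.
\end{proof}

\section{Reduction to two lemmas}\label{sec:red}

We call a hypergraph $J$ on $[n]$ \emph{$(\gamma,s)$-covered} if, for all disjoint $X,Y\subseteq[n]$ with $|X|=s+1$ and $|Y|\le\gamma n$, some edge of $J$ avoids $Y$ and has exactly one vertex in $X$. A $k$-graph $H$ is \emph{$(\gamma,s)$-covered by $K$} if this holds for the hypergraph formed by the vertex sets of the copies of $K$ in $H$. For $s=0$ this says that every vertex still lies in a copy of $K$ after any $\gamma n$ other vertices are deleted.

We say that a pair $(\delta,\ell)$ is \emph{admissible} for $K$ if the following holds for every $\alpha>0$ and all large $t$: any $k$-graph on $t$ vertices with minimum codegree at least $(\delta+\alpha)t$ has a $K$-packing missing at most $\ell$ vertices, and has each of its vertices in a copy of $K$.

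The first lemma says that vertices which are hard to cover are the only new obstacle in the sparse setting. It does not require $K$ to be $k$-partite.

\begin{lemma}[Transference]\label{transfer}
Let $k\ge3$, let $K$ be a $k$-graph with at least one edge, and let $(\delta,\ell)$ be admissible for $K$. For any $\alpha,\gamma>0$ there exists $C$ such that, if
$$p\ge C\max\{n^{-1/m(K)},\log n/n\},$$
then a.a.s.\ the following holds for every $s\ge0$. Any spanning subgraph $H$ of $G$ which has $\delta(H)\ge(\delta+\alpha)pn$ and is $(\gamma,s)$-covered by $K$ has a $K$-packing missing at most $\ell+s$ vertices.
\end{lemma}

\begin{lemma}[Covering]\label{cover}
Let $k\ge3$ and $\alpha>0$, and let $K$ be a $k$-graph with at least one edge. In each of the following cases there exist $\gamma,C>0$ such that a.a.s.\ every spanning subgraph $H$ of $G$ with $\delta(H)\ge\alpha pn$ is $(\gamma,s)$-covered by $K$.
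\begin{enumerate}[(i)]
\item Every edge of $K$ contains a vertex of degree one, $p\ge C\log n/n$ and $s=0$.
\item $K$ is complete $k$-partite with $b_{k-1}\ge2$, and $p\ge Cn^{-1/m(K)}$. Here $s$ is a suitable integer with $s\le C\lambda$, and $s=0$ if $p\ge Cp_K$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{below}(i)]
Suppose that every edge of $K$ contains a vertex of degree one; this is always so if $K'$ has $b_{k-1}=1$. Then $m(K)=1$, and Lemma~\ref{cover}(i) applies to $K$. Otherwise Lemma~\ref{cover}(ii) applies to $K'$, and $n^{-1/m(K)}\le n^{-1/m(K')}\le p_{K'}$. Since $K$ spans $K'$, in either case the subgraphs $H$ of Theorem~\ref{main} are a.a.s.\ all $(\gamma,0)$-covered by $K$, and $p$ is large enough for Lemma~\ref{transfer}.

The pair $(\delta^*(K),b-1)$ is admissible: delete fewer than $b$ vertices, sparing any given one, and pack the rest perfectly. The pair $(\sigma(K),\ell(K))$ is admissible by Theorem~\ref{dense}(ii) and the case $p=1$ of Lemma~\ref{cover}. Lemma~\ref{transfer} now gives both parts of Theorem~\ref{main}, because a packing which misses fewer than $b$ vertices is perfect when $b$ divides $n$.

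For Theorem~\ref{below}(i), let $C'$ be large. If $p\ge C'n^{-1/m(K)}$, combine Lemmas~\ref{transfer} and~\ref{cover}(ii). Otherwise $\lambda\ge (C')^{1-e}n$, and the claim is trivial once $C\ge(C')^{e-1}$.
\end{proof}

\section{Outline of the proofs}\label{sec:out}

\subsection{Proof outline for Lemma~\ref{transfer}}
Let $J$ be the $b$-graph formed by the vertex sets of the copies of $K$ in $H$; we need a large matching in $J$. When $p$ is close to $p_K$, the $b$-graph $J$ has far fewer than $n^{b/2}$ edges unless $b$ is small. This is the density which limits the use of bounded absorbers in~\cite{FK}, so we proceed differently.

We build a subgraph $J'\subseteq J$ one edge at a time. Progress is measured by the expected number of vertices missed by a largest matching of $J'$ inside a \emph{random} vertex set. A $b$-set whose addition lowers this quantity by $\Omega(1/n)$ is called a booster. After $O(n^2)$ steps $J$ contains no more boosters, so it lies in the $b$-graph $B$ of non-boosters, and there are only $n^{O(n^2)}$ possibilities for $B$. Taking a union bound over sparse subgraphs and their boosters is an idea familiar from Lee and Sudakov's work on Hamiltonicity~\cite{LS}.

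The main point is that if $J$ has no large matching, then many sets of constant size have no large matching in $B$. To prove this we reveal the vertices in random order. If $B$ were good on almost all small sets, then the number of missed vertices would drift downwards whenever it exceeded $\ell$. Running the order from both ends would then give a large matching in $J'$. The few vertices at which $B$ behaves badly are removed along the way, using the covering hypothesis.

Finally, for each fixed $B$, the container theorem shows that it is very unlikely that all copies of $K$ in some $H$ of large codegree lie in $B$. Here we apply the dense theorem to random sets of constant size, as is done in~\cite{FK,La}.

\subsection{Proof outline for Lemma~\ref{cover}}
For complete $K$, a copy through $v$ consists of a complete $(k-1)$-partite subgraph $L$ of the link $H_v$, together with $b_1-1$ further vertices whose links also contain $L$. We expose $G$ in two rounds. The first reveals the links of the vertices to be covered, in which every dense subgraph has many copies of $L$. In the second we apply the container theorem to an auxiliary hypergraph built from these copies.

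\section{Hypergraph containers}\label{sec:cont}

The container theorem is due to Balogh, Morris and Samotij~\cite{BMS} and to Saxton and Thomason~\cite{ST}. We use \cite[Theorem 2.2]{BMS}, applied to the family of sets which span at least an $\eps$-fraction of the edges. In this section hypergraphs may have repeated edges, which are counted with multiplicity, and $\Delta_j$ is the largest degree of a $j$-set.

\begin{theo}[\cite{BMS}]\label{bms}
For all $r\ge1$ and $c,\eps>0$ there exists $C_0$ with the following property. Let $\mc H$ be an $r$-graph with $N$ vertices and $E>0$ edges, let $0<\tau<1$, and suppose that $\Delta_j(\mc H)\le c\tau^{j-1}E/N$ for all $j\in[r]$. Then there is a family $\mc T$ of vertex sets of size at most $C_0\tau N$, and for each $T\in\mc T$ a set $A_T$ spanning fewer than $\eps E$ edges, such that every independent set $I$ satisfies $T\subseteq I\subseteq T\cup A_T$ for some $T\in\mc T$.
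\end{theo}

The following consequence is standard, but we need this precise form. We write $\Omega_p$ for a random subset of $\Omega$ containing each element independently with probability $p$, and $w(I):=\sum_{i\in I}w(i)$.

\begin{lemma}\label{random}
For all $r\ge1$ and $0<\eps<1$ there exists $C_1$ with the following property. Let $\mc H$ be an $r$-graph on a set $\Omega$ of size at most $N$, and suppose that $D,\tau>0$ satisfy
\begin{equation}\label{second}
\sum_{F\subseteq\Omega,\ |F|=j}\deg_{\mc H}(F)^2\le\tau^{j-1}D^2N\qquad\text{for all }j\in[r].
\end{equation}
Call $A\subseteq\Omega$ \emph{sparse} if it spans at most $\eps DN$ edges, and fix a function $w_A:\Omega\to[0,1]$ for each sparse $A$. If $C_1\tau\le p\le1$, then with probability at least $1-\exp(-\eps^2pN/20)$, for every independent set $I\subseteq\Omega_p$ there is a sparse $A$ with
$$w_A(I)\le p\,w_A(A)+\eps pN.$$
\end{lemma}

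\begin{proof}
By adding isolated vertices we may assume that $|\Omega|=N$. Delete every edge which, for some $j$, contains a $j$-set of degree greater than $(2r/\eps)\tau^{j-1}D$. By \eqref{second} we delete at most $\eps DN/2$ edges, and by the bound for $j=1$ the number $E$ of remaining edges is at most $2DN/\eps$. If $E\le\eps DN/2$, take $\mc T=\{\emptyset\}$ and $A_\emptyset=\Omega$. Otherwise apply Theorem~\ref{bms} to the remaining edges, with $c=4r/\eps^2$ and with $\eps^2/4$ in place of $\eps$. In both cases every $A_T$ is sparse.

Choose $\xi\le\eps/2$ with $\xi\log(3/\xi)\le\eps^2/20$, and choose $C_1>1$ with $C_1\ge C_0/\xi$, so that $|T|\le\xi pN$ for all $T\in\mc T$. If the conclusion fails, then for some $T\in\mc T$ and $A=A_T$ we have $T\subseteq\Omega_p$ and $w_A(\Omega_p\cap A\sm T)>p\,w_A(A)+\eps pN/2$. These two events are independent, and by \eqref{chern} the second has probability at most $\exp(-\eps^2pN/10)$. The lemma follows, since
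$$\sum_{T\in\mc T}p^{|T|}\le\sum_{j\le\xi pN}\frac{(pN)^j}{j!}\le(3/\xi)^{\xi pN}\le\exp(\eps^2pN/20).\qedhere$$
\end{proof}

Suppose that $F$ is a fixed $k'$-graph with $y$ vertices, and that $\mc H$ consists of the edge sets of some family of copies of $F$ on $[n]$. Then $\mc H$ has $O(n^y)$ edges and $\Delta_j(\mc H)=O(n^{y-k'-(j-1)/m(F)})$. So \eqref{second} holds with
\begin{equation}\label{standard}
N=n^{k'},\qquad\tau=n^{-1/m(F)},\qquad D=D_0n^{y-k'},
\end{equation}
where $D_0$ depends only on $F$.

\section{Ingredients of the proof}\label{sec:ing}

\subsection{Containers for hypergraphs without a near-perfect matching}\label{sec:match}
Throughout this subsection fix integers $b\ge2$ and $\ell\ge0$, put $u:=2b(\ell+1)$, and let $t$ be an integer with $1/t\ll1/u$. Let $\mc I$ be the set of integers in $[t/2,t+1]$.

For a $b$-graph $J$ on $[n]$ and $W\subseteq[n]$, let $d_J(W)$ be the least number of vertices of $W$ missed by a matching in $J[W]$. The function $d_J$ is subadditive on disjoint sets. Adding a vertex to $W$ raises it by at most $1$, and deleting a vertex raises it by at most $b$.

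Let $B$ be a $b$-graph on $[n]$. A set $T$ is \emph{good} for $B$ if $d_B(T)\le\ell$ and $B[T]$ has no isolated vertex, and is \emph{bad} otherwise. We call $B$ \emph{poor} if, for some $i\in\mc I$, there are at least $t^{-4u}\binom ni$ bad $i$-sets. A vertex is \emph{exceptional} for $B$ if, for some $i\in\mc I$, it lies in more than $t^{-3u}\binom{n-1}{i-1}$ bad $i$-sets.

Given $U\subseteq[n]$, choose $q\in[0,1]$ uniformly, and let $Z$ contain each vertex of $U$ independently with probability $q$. Define
$$\Psi(J,U):=\mathbb E\,d_J(Z)=\sum_{Z\subseteq U}\frac{d_J(Z)}{(|U|+1)\binom{|U|}{|Z|}}.$$
Then $0\le\Psi\le n$, and deleting a vertex from $U$ raises $\Psi$ by at most $b$. Fix $\theta$ with $1/n\ll\theta\ll1/t$. A $b$-set $f\subseteq U$ is a \emph{booster} for $(J,U)$ if
$$\Psi(J\cup\{f\},U)\le\Psi(J,U)-\theta/n.$$

\begin{lemma}\label{key}
Let $J$ and $B$ be $b$-graphs on $[n]$, and let $U\subseteq[n]$ have size $n'\ge(1-t^{-2})n$. Suppose that no edge of $B$ is a booster for $(J,U)$, and that no vertex of $U$ is exceptional for $B$. Then $d_J(U)\le\ell$.
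\end{lemma}

\begin{proof}
Write $d:=d_J$; the words good and bad refer to $B$. For each $W\subseteq U$ with $d(W)>0$, fix a vertex $x(W)\in W$ missed by a largest matching of $J[W]$, so that $d(W-x(W))<d(W)$. A \emph{jump} is a pair $(Z,f)$ with $f\in B$, $f\subseteq Z\subseteq U$ and $d(Z)>d(Z\sm f)$. A pair $(W,T)$ of disjoint subsets of $U$ with $|T|=t$ is \emph{typical} if
\begin{enumerate}[(T1)]
\item $T\sm S'$ is good whenever $S'\subseteq T$ and $|S'|\le u$;
\item $(T\sm S')+x(W\cup S)$ is good whenever $S\subseteq S'\subseteq T$, $|S'|\le u$ and $d(W\cup S)>0$;
\item there is no jump $(Z,f)$ with $W\subseteq Z\subseteq W\cup T$ and $|f\cap W|\le1$.
\end{enumerate}
Order $U$ uniformly at random. Let $W_j$ consist of the first $j$ vertices, and $T_j$ of the next $t$. For $0\le j\le n'-t$, let $\pi_j$ be the probability that $(W_j,T_j)$ is not typical.

\step{Most pairs are typical:}
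We show that
\begin{equation}\label{fewbad}
\sum_j\pi_j\le5n/t^2.
\end{equation}
Put $\eta:=t^{-2}$. The indices with $j<\eta n$ or $j>n'-\eta n$ contribute at most $2\eta n+2$, so consider the others.

Let $x\in U$ and $i\in\mc I$. Since $x$ is not exceptional and $n'\ge(1-t^{-2})n$, at most a $2t^{-3u}$-fraction of the $i$-subsets of $U$ containing $x$ are bad. There are at most $(2t+1)^u$ ways to choose the positions of $S$ and $S'$ within $T_j$; fix one. The set $T_j\sm S'$ is uniformly random, so it is bad with probability at most $2t^{-3u}$.

For (T2), put $Z:=W_j\cup S$ and $i:=t-|S'|+1$. Given $Z$, the set $T_j\sm S'$ is a uniformly random $(i-1)$-subset of $U\sm Z$. For fixed $x\in U$, consider the proportion of $(i-1)$-sets $R\subseteq U\sm Z$ such that $x\notin R$ and $R+x$ is bad. Its mean is at most $2t^{-3u}$. As $|U\sm Z|\ge\eta n/2$, exchanging a vertex of $Z$ for one outside changes it by $O_t(1/n)$. By Azuma's inequality, with probability $1-o(1)$ this proportion is at most $3t^{-3u}$ for all $x\in U$ at once, and in particular for $x=x(Z)$. So this choice of positions violates (T2) with probability at most $4t^{-3u}$. In total, (T1) or (T2) fails with probability at most $6(2t+1)^ut^{-3u}\le\eta$.

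For (T3), let $\phi_i$ be the probability that $(Z,f)$ is a jump, where $Z$ is a uniformly random $i$-subset of $U$ and $f$ is a uniformly random $b$-subset of $Z$. If $(Z,f)$ is a jump, then adding $f$ to $J$ lowers $d(Z)$ by at least one. Since no $f\in B$ is a booster, for each $f$ we have
$$\sum_{Z:\ (Z,f)\text{ is a jump}}\frac1{(n'+1)\binom{n'}{|Z|}}<\frac\theta n.$$
Summing over $f$ gives $\sum_i\phi_i\binom ib\le2\theta\binom nb$, and hence $\sum_{i\ge\eta n}\phi_i\le4\theta\eta^{-b}$. A pair $(Z,f)$ as in (T3) can occupy at most $4^tn$ patterns of positions in the order, because $f$ has at most one vertex in $W_j$. For each pattern the pair is uniformly distributed, with $j\le|Z|\le j+t$. So the probabilities that (T3) fails sum, over the indices under consideration, to at most $4^tn(t+1)\cdot4\theta\eta^{-b}\le\eta n$. This proves \eqref{fewbad}.

\step{Typical pairs make progress:}
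Let $(W,T)$ be typical. We make two claims.
\begin{enumerate}[(a)]
\item For any $S_0\subseteq T$ with $|S_0|\le u/2$, there is $S\subseteq T\sm S_0$ with $|S|\le u/2$ and $d(W\cup S)\le\max\{d(W)-\ell-1,0\}$.
\item If $S\subseteq S'\subseteq T$ and $|S'|\le u$, then $d(W\cup S\cup(T\sm S'))\le d(W\cup S)+\ell$.
\end{enumerate}
For (a), start with $S=\emptyset$ and repeat the following $\ell+1$ times, stopping early if $d(W\cup S)=0$. Let $x:=x(W\cup S)$. By (T2) with $S'=S\cup S_0$, there is $f\in B$ with $x\in f$ and $f-x\subseteq T\sm S'$. By (T3),
$$d(W\cup S\cup f)\le d((W\cup S)-x)<d(W\cup S).$$
Add $f-x$ to $S$. At the end $|S|\le(\ell+1)b=u/2$, as required. For (b), use (T1) to take a matching of $B$ which misses at most $\ell$ vertices of $T\sm S'$. Add its edges to $W\cup S$ one at a time, which by (T3) never raises $d$, and then add the missed vertices.

Applying (a), and then (b) with $S'=S$, gives $d(W\cup T)\le\max\{d(W)-1,\ell\}$. So, writing $g_j:=\max\{d(W_j)-\ell,0\}$, we always have
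$$g_{j+t}\le g_j-\mathbf 1[d(W_j)>\ell]+(t+1)\,\mathbf 1[(W_j,T_j)\text{ is not typical}].$$
Also $\sum_{j=0}^{n'-t}(g_{j+t}-g_j)\ge-\sum_{j<t}g_j\ge-t^2$. Taking expectations, with $y_j:=\Prob(d(W_j)>\ell)$, we obtain
\begin{equation}\label{drift}
\sum_{j=0}^{n'-t}y_j\le(t+1)\sum_j\pi_j+t^2.
\end{equation}

\step{Join the two ends:}
Let $W'_j:=U\sm(W_j\cup T_j)$ and $j^*:=n'-t-j$. The pair $(W'_j,T_j)$ has the same distribution as $(W_{j^*},T_{j^*})$. By \eqref{fewbad} and \eqref{drift},
$$\sum_{j=0}^{n'-t}(y_j+y_{j^*}+\pi_j+\pi_{j^*})\le\frac{10(t+2)n}{t^2}+2t^2<n'-t.$$
Some term of this sum is therefore less than $1$. So there is a partition $U=W\cup T\cup W'$ such that $(W,T)$ and $(W',T)$ are both typical and $d(W),d(W')\le\ell$. By two applications of (a) there are disjoint $S,S''\subseteq T$, each of size at most $u/2$, with $d(W\cup S)=d(W'\cup S'')=0$. Now (b) with $S'=S\cup S''$ gives
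$$d(U)\le d(W\cup S\cup(T\sm S'))+d(W'\cup S'')\le\ell.\qedhere$$
\end{proof}

\begin{lemma}\label{matchcont}
There exists $C_2=C_2(b,\ell,t)$ such that, for all large $n$, there is a family $\mc B$ of at most $n^{C_2n^2}$ poor $b$-graphs on $[n]$ with the following property. For any $s\ge0$, every $(1/t,s)$-covered $b$-graph $J$ on $[n]$ with $d_J([n])>\ell+s$ is a subgraph of a member of $\mc B$.
\end{lemma}

\begin{proof}
Given such a $J$, start with $J'=\emptyset$, $U=[n]$ and $B=\binom{[n]}b$, and repeat the following.
\begin{enumerate}[(1)]
\item If some edge of $J$ is a booster for $(J',U)$, add one such edge to $J'$.
\item Otherwise, delete all boosters for $(J',U)$ from $B$. If $B$ is now poor, stop and output $B$. If not, choose $x\in U$ which is exceptional for $B$. If $x$ lies in an edge of $J[U]$, remove the vertices of one such edge from $U$. If it does not, \emph{discard} $x$, that is, remove $x$ alone from $U$.
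\end{enumerate}
At all times $J'\subseteq J\subseteq B$. We must check that $x$ can always be chosen.

When we come to choose $x$, the $b$-graph $B$ is not poor. By double counting for each $i\in\mc I$, it has at most $|\mc I|t^{-u}n\le n/t^3$ exceptional vertices. Since $B$ only shrinks, all earlier choices of $x$ are still exceptional. So $n-|U|\le bn/t^3\le n/t^2$.

Moreover, at most $s$ vertices have been discarded. Otherwise let $X$ consist of $s+1$ of them, and let $Y:=[n]\sm(U\cup X)$. As $J$ is $(1/t,s)$-covered, some edge of $J$ has one vertex in $X$ and the rest in $U$, so that vertex would not have been discarded. It follows that
$$d_{J'}(U)\ge d_J(U)\ge d_J([n])-s>\ell.$$
No edge of $B$ is a booster for $(J',U)$, so by Lemma~\ref{key} some vertex of $U$ is exceptional, as required.

There are at most $n+1$ steps of type (2), and together they raise $\Psi(J',U)$ by at most $bn$. Each step of type (1) lowers it by at least $\theta/n$, so there are at most $(b+1)n^2/\theta$ such steps. Record the type of each step, and the set of at most $b$ vertices which was added to $J'$ or removed from $U$. This record determines the output without further reference to $J$. There are at most $n^{C_2n^2}$ records, so we may take $\mc B$ to be the set of all outputs.
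\end{proof}

\subsection{Links in the random hypergraph}\label{sec:links}
Let $k\ge3$, let $K$ be complete $k$-partite with $b_{k-1}\ge2$, and put $m:=m(K)$. Let $L$ be the complete $(k-1)$-partite $(k-1)$-graph with class sizes $b_2,\dots,b_k$. It has $b_L:=b-b_1$ vertices and $e_L:=e/b_1\ge2$ edges, and $m(L)\le m$. For $1\le h\le e_L$, let $y_h$ be the least number of vertices spanned by $h$ edges of $L$. These vertices, together with $i$ vertices of the first class of $K$, span at least $hi$ edges of $K$. So Fact~\ref{bal} gives
\begin{align}
n^{y_h+i-k}\tau^{hi-1}&\ge1&&\text{if }1\le i\le b_1\text{ and }\tau\ge n^{-1/m},\label{ineq1}\\
n^{y_h+i-k}p_K^{h(i+1)-2}&\ge1&&\text{if }1\le i\le b_1-1,\label{ineq2}
\end{align}
where for \eqref{ineq2} we use $i+1$ vertices of the first class and $\kappa=1$.

\begin{lemma}\label{links}
For any $\beta>0$ there exist $\zeta,C>0$ such that, if $p\ge Cn^{-1/m}$, then a.a.s.\ $G$ has the following properties.
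\begin{enumerate}[(G1)]
\item For any $X\subseteq[n]$ and any family $\mc S$ of $(k-1)$-sets disjoint from $X$, at most $2p|\mc S||X|+2n^{k-1}$ pairs $(S,v)\in\mc S\times X$ have $S+v\in G$.
\item Each link $G_v$ has at most $pn^{k-1}$ edges, and for any $Y\subseteq[n]$ at most $2p|Y|n^{k-2}+n$ of these edges meet $Y$.
\item For each $v$, every subgraph of $G_v$ with at least $\beta pn^{k-1}$ edges contains at least $\zeta n^{b_L}p^{e_L}$ copies of $L$.
\item Suppose that $b_1\ge2$. For vertices $v,v'$ and $1\le h\le e_L$, consider the pairs of copies $L_1\subseteq G_v$ and $L_2\subseteq G_{v'}$ of $L$ which avoid $v$ and $v'$ and have exactly $h$ common edges. Their number is $O(n^{2b_L-y_h}p^{2e_L})$ if $v\ne v'$, and $O(n^{2b_L-y_h}p^{2e_L-h})$ if $v=v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (G1) and (G2) follow from \eqref{chern} and union bounds.

Property (G3) is a counting form of the sparse Tur\'an theorem of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sc}. We give a proof because we need it in all links at once. By Erd\H os and Simonovits~\cite{ES}, any $(k-1)$-graph on $[n]$ with at least $\beta n^{k-1}/4$ edges contains $\Omega_\beta(n^{b_L})$ copies of $L$. Apply Lemma~\ref{random} to all copies of $L$, with the parameters \eqref{standard}, with $w_A\equiv1$ and with $\eps$ small. We obtain a constant $C_1$ such that, for $p_0:=C_1n^{-1/m(L)}$, with probability $1-o(1/n)$ every $L$-free subgraph of $G^{k-1}(n,p_0)$ has fewer than $\beta p_0n^{k-1}/2$ edges. Take $C:=C_1$, so that $p_0\le p$, and put $\zeta:=\beta C_1^{1-e_L}/16$.

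Suppose that some $\Lambda\subseteq G_v$ violates (G3), and keep each edge of $G_v$ independently with probability $p_0/p$. The expected number of surviving copies of $L$ in $\Lambda$ is at most $\zeta n^{b_L}p_0^{e_L}=\beta p_0n^{k-1}/16$. So with probability at least $1/2$, at most $\beta p_0n^{k-1}/4$ copies survive while at least $3\beta p_0n^{k-1}/4$ edges of $\Lambda$ survive. Deleting an edge from each copy then leaves an $L$-free graph with at least $\beta p_0n^{k-1}/2$ edges. The thinned link can be coupled as a subgraph of $G^{k-1}(n,p_0)$. Hence (G3) fails at $v$ with probability $o(1/n)$.

For (G4), fix $v$, $v'$ and one of the boundedly many ways in which $L_1$ and $L_2$ can overlap. Their union has some number $y\le2b_L-y_h$ of vertices. It requires $z$ edges of $G$, where $z=2e_L$ if $v\ne v'$ and $z=2e_L-h$ if $v=v'$. Apply Theorem~\ref{kv} to the labelled embeddings of this configuration, with $M=n^yp^z$. Let $F$ be a non-empty set of the required edges. For some $j\ge1$ with $|F|\le2j$, it includes $j$ edges arising from one of $L_1$ and $L_2$, and these fix at least $y_j$ vertices. So $\mu_F=O(M/(n^{y_j}p^{2j}))$. By \eqref{ineq1} with $i=2$ we have $n^{y_j}p^{2j}\ge n^{k-2}p\ge n^{1/3}$. Theorem~\ref{kv} and a union bound now give (G4).
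\end{proof}

\section{Proofs}\label{sec:pf}

\subsection{Proof of Lemma~\ref{transfer}}
Let $b:=|V(K)|$ and $u:=2b(\ell+1)$, and choose constants with
$$1/n\ll1/C\ll\eps\ll\eta\ll1/t\ll\alpha,\gamma,1/u.$$
We also take $t$ so large that the admissibility of $(\delta,\ell)$ applies, with $\alpha/4$ in place of $\alpha$, to $k$-graphs on at least $t/2$ vertices. Let $\mc B$ be the family given by Lemma~\ref{matchcont}.

Fix $B\in\mc B$, and let $\mc H_B$ consist of the edge sets of those copies of $K$ on $[n]$ whose vertex sets are not edges of $B$. We apply Lemma~\ref{random} to $\mc H_B$ with the parameters \eqref{standard}, so a sparse $k$-graph $A$ contains $O(\eps n^b)$ of these copies. Call a $(k-1)$-set $S$ \emph{low} for $A$ if $\deg_A(S)<(\delta+\alpha/2)n$. For a $k$-set $f$, let $w_A(f)$ be the number of low $(k-1)$-subsets of $f$, divided by $k$.

We claim that each sparse $A$ has at least $\eta n^{k-1}$ low sets. Suppose not, and let $T$ be a uniformly random $i$-set, where $i\in\mc I$. The probability that $T$ contains a low set is $O(t^k\eta)$. The probability that $A[T]$ contains a copy of $K$ whose vertex set is not in $B$ is $O(t^b\eps)$. By Hoeffding's bound for the hypergeometric distribution, the probability that some $(k-1)$-subset of $T$ which is not low has degree less than $(\delta+\alpha/4)i$ in $A[T]$ is at most $t^k\exp(-\alpha^2t/25)$. These three probabilities sum to less than $t^{-4u}$. If none of the three events occurs, then $T$ is good for $B$ by admissibility. As this holds for every $i\in\mc I$, we contradict the fact that $B$ is poor, and the claim follows.

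Since $k\ge3$ we have $pn^k\ge Cn^2\log n$, and so $|\mc B|\exp(-\eps^2pn^k/20)=o(1)$. Thus a.a.s.\ the conclusion of Lemma~\ref{random} holds for all $B\in\mc B$ simultaneously. Assume that it does, and suppose that $H$ and $s$ violate Lemma~\ref{transfer}. The $b$-graph $J$ of vertex sets of copies of $K$ in $H$ is $(1/t,s)$-covered and has $d_J([n])>\ell+s$. So $J\subseteq B$ for some $B\in\mc B$, which means that $H$ is independent in $\mc H_B$. Hence some sparse $A$ satisfies $w_A(H)\le p\,w_A(A)+\eps pn^k$. However,
$$w_A(H)-p\,w_A(A)=\frac1k\sum_{S\text{ low}}\big(\deg_H(S)-p\deg_A(S)\big)\ge\frac{\alpha\eta}{2k}\,pn^k>\eps pn^k,$$
a contradiction.\qed

\subsection{Proof of Lemma~\ref{cover}(i)}
Let $\gamma:=\alpha/8$ and let $C$ be large. Given $Y$ with $|Y|\le\gamma n$, call a $(k-1)$-set $S$ \emph{heavy} if it is disjoint from $Y$ and $S+y\in G$ for at least $\alpha pn/2$ vertices $y\in Y$. By \eqref{chern} this has probability at most $n^{-2k}$, independently for different $S$. Put $z:=\lceil n/\log n\rceil$. The probability that some $Y$ has $z$ heavy sets is at most $2^nn^{kz}n^{-2kz}=o(1)$, so assume that none does.

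Now let $H$, $Y$ and $v\notin Y$ be given. Form $Y'$ by choosing from each heavy set a vertex other than $v$. Mark one vertex of degree one in each edge of $K$. Embed the unmarked vertices injectively outside $Y\cup Y'$, so that one of them is sent to $v$. Each $(k-1)$-set which must now be extended avoids $Y$ and is not heavy. It therefore forms an edge of $H$ with at least $\alpha pn/2\ge|V(K)|$ vertices outside $Y$, and the marked vertices can be embedded greedily.\qed

\subsection{Proof of Lemma~\ref{cover}(ii)}
We use the notation of Section~\ref{sec:links}. Assume that $\alpha\le1$, put $\eta:=\alpha/(4(k-1)!)$, and choose constants with
$$1/n\ll1/C\ll\gamma,1/C_1\ll\eps\ll\zeta\ll\beta\ll\eta_1\ll\eta,1/b.$$
A.a.s.\ $G$ satisfies (G1)--(G4). If $\delta(H)\ge\alpha pn$, then each link $H_v$ has at least $2\eta pn^{k-1}$ edges. So by (G2),
\begin{equation}\label{biglink}
|H_v[U]|\ge\eta pn^{k-1}\quad\text{whenever }|U|\ge(1-2\gamma)n.
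\end{equation}
If $b_1=1$, take $U=[n]\sm(Y+v)$. By (G3) the graph $H_v[U]$ contains a copy of $L$, which together with $v$ forms a copy of $K$. So we may take $s=0$. From now on we assume that $b_1\ge2$.

\step{Choose the parameters:}
Put $\tau:=p/C_1$, so that $\tau\ge n^{-1/m}$. Define
$$(x,g):=\begin{cases}(1,1)&\text{if }\tau\ge p_K,\\ \big(\lceil\lambda(\tau)\rceil,\ p\lceil\lambda(\tau)\rceil\big)&\text{if }\tau<p_K,\end{cases}$$
and let $s:=x-1$, $N:=xpn^k/g$ and $E:=xn^{b-1}p^{e_L}$. Then $s\le C\lambda(p)$, and $s=0$ if $p\ge Cp_K$, as the lemma requires. Since $\lambda(\tau)\le(C_1/C)^{e-1}n$, we have $x\le\gamma n$ and $g\le\gamma pn$.

In the first case $N=pn^k$ and $p\ge n^{-1/3}$. In the second case $N=n^k$, $p\ge n^{-2/3}$ and $g\ge C_1\tau\lambda(\tau)=C_1(p_K/\tau)^{e-2}\ge C_1$. So in both cases $pN\ge n^{k-2/3}$, and \eqref{ineq2} gives
\begin{equation}\label{ineq3}
g\,n^{y_h+i-k}\tau^{h(i+1)-2}\ge1\qquad\text{for }1\le h\le e_L\text{ and }1\le i\le b_1-1.
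\end{equation}

\step{Define an auxiliary hypergraph:}
Fix a set $X$ of size $x$, and expose the edges of $G$ which meet $X$. Suppose that (G2)--(G4) hold for all $v,v'\in X$; this depends only on the exposed edges. A \emph{frame} consists of disjoint sets $V_1,V_2\subseteq[n]\sm X$ and a subgraph $\Lambda_v\subseteq G_v[V_1]$ for each $v\in X$. Given a frame, let $\mc S$ be the family of $(k-1)$-sets which lie in at least $\eta g/2$ of the graphs $\Lambda_v$, and let
$$\Omega:=\{S+w:S\in\mc S,\ w\in V_2\}.$$
No member of $\Omega$ has been exposed, and each determines its $S$ and $w$. Also $|\Omega|\le N$, where in the first case we use (G2). Define a hypergraph $\mc H$ on $\Omega$ as follows. For each $v\in X$, each copy $L_1$ of $L$ in $\Lambda_v\cap\mc S$ and each $(b_1-1)$-set $Q\subseteq V_2$, it has an edge $\{S+w:S\in L_1,\ w\in Q\}$.

We check \eqref{second}. Two edges of $\mc H$ whose copies of $L$ share exactly $h$ edges, and whose sets $Q$ share exactly $i$ vertices, have $hi$ elements in common. For $h,i\ge1$, property (G4) bounds the number of such ordered pairs by
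$$O\big(n^{2(b_1-1)-i}\,n^{2b_L-y_h}p^{2e_L}(x^2+xp^{-h})\big)=O\Big(E^2n^{-y_h-i}\Big(1+\frac1{xp^h}\Big)\Big).$$
By \eqref{ineq1} we have $n^{-y_h-i}\le\tau^{hi-1}/N$. By \eqref{ineq3} and $\tau\le p$ we have
$$\frac{n^{-y_h-i}}{xp^h}\le\frac{g\,\tau^{hi-1}p^{h-1}}{xp^hn^k}=\frac{\tau^{hi-1}}N.$$
So there are $O(\tau^{hi-1}E^2/N)$ such pairs. The sum in \eqref{second} is at most a constant times the number of pairs with $hi\ge j$. Hence \eqref{second} holds with $D:=D_0E/N$, where $D_0$ depends only on $K$.

\step{Large sets are not sparse:}
Let $A\subseteq\Omega$ with $|A|\ge\eta_1N/2$, and for $S\in\mc S$ let $a(S)$ count the vertices $w\in V_2$ with $S+w\in A$. By (G2) there are at most $xpn^{k-1}$ pairs $(v,S)$ with $v\in X$ and $S\in\Lambda_v\cap\mc S$. The sum of $a(S)$ over these pairs is at least $(\eta g/2)|A|\ge\eta\eta_1xpn^k/4$. By convexity,
$$\sum_{(v,S)}\binom{a(S)}{b_1-1}\ge2\beta xpn^{k-1}n^{b_1-1}.$$
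For $v\in X$ and a $(b_1-1)$-set $Q\subseteq V_2$, let $\Lambda_{v,Q}$ consist of those $S\in\Lambda_v\cap\mc S$ with $S+w\in A$ for all $w\in Q$. The sum just displayed equals $\sum_{v,Q}|\Lambda_{v,Q}|$, which has at most $xn^{b_1-1}$ terms, each at most $pn^{k-1}$. So at least $\beta xn^{b_1-1}$ terms are at least $\beta pn^{k-1}$. Applying (G3) to each of these, we find that $A$ spans at least $\beta\zeta E>\eps DN$ edges of $\mc H$. Thus $A$ is not sparse.

Now expose $\Omega$ and apply Lemma~\ref{random} with $w_A\equiv1$. With probability at least $1-\exp(-\eps^2pN/20)$,
\begin{equation}\label{frame}
\text{every subset of $G\cap\Omega$ of size at least $\eta_1pN$ contains an edge of $\mc H$.}
\end{equation}
There are at most $2^n$ choices of $X$, and for each of them at most $3^n2^{xpn^{k-1}}$ frames. Since $n=o(pn^{k-1})$ and $xpn^{k-1}=gN/n\le\gamma pN$, the product of these numbers is at most $\exp(\gamma pN)$. As $\gamma\ll\eps$, a.a.s.\ $G$ satisfies both (G1)--(G4) and \eqref{frame} for every $X$ and every frame.

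\step{Find a copy of $K$:}
Let $H\subseteq G$ have $\delta(H)\ge\alpha pn$, and let $X$ and $Y$ be disjoint sets with $|X|=x$ and $|Y|\le\gamma n$. Put $U:=[n]\sm(X\cup Y)$. Let $\mc S_0$ be the family of $(k-1)$-sets which lie in $H_v[U]$ for at least $\eta g/2$ vertices $v\in X$. We claim that
$$|\mc S_0|\ge\eta N/(8n).$$
In the first case this is immediate from \eqref{biglink}. In the second case $g=xp$, so \eqref{biglink} and (G1) give
$$\eta gn^{k-1}\le\sum_{v\in X}|H_v[U]|\le\frac{\eta g}2n^{k-1}+2g|\mc S_0|+2n^{k-1},$$
and the claim follows because $g\ge C_1$.

Using (G1) again, and $pN\ge n^{k-2/3}$, the number of pairs $(S,w)\in\mc S_0\times U$ with $S+w\in H$ is at least
$$(\alpha-4\gamma)pn|\mc S_0|-2n^{k-1}\ge\alpha pn|\mc S_0|/2\ge2^k\eta_1pN.$$
By considering a random partition, we find $U=V_1\cup V_2$ such that at least $\eta_1pN$ of these pairs have $S\subseteq V_1$ and $w\in V_2$. Together with $\Lambda_v:=H_v[V_1]$, this is a frame for which $|H\cap\Omega|\ge\eta_1pN$. By \eqref{frame}, $H$ contains an edge of $\mc H$, arising from some $v$, $L_1$ and $Q$. As $L_1\subseteq H_v$, we have $S+w\in H$ for all $S\in L_1$ and $w\in Q+v$. These edges form a copy of $K$ which avoids $Y$ and meets $X$ only in $v$. So $H$ is $(\gamma,s)$-covered by $K$.\qed

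\section{Concluding remarks}\label{sec:conc}

\subsection{Incomplete $k$-partite $k$-graphs}
The codegree condition of Theorem~\ref{main}(i) is asymptotically best possible for every $k$-partite $K$. We have shown that the range of $p$ is best possible when $K$ is complete, and when every edge of $K$ has a vertex of degree one. For other $K$ we do not know the optimal range, and $p_{K'}$ may well be too large. By Lemma~\ref{transfer}, above $C\max\{n^{-1/m(K)},\log n/n\}$ all that is missing is an analogue of Lemma~\ref{cover}.

\subsection{Graphs}
Our proof does not cover $k=2$, since the union bound over the $n^{O(n^2)}$ members of $\mc B$ requires $pn^k\ge Cn^2\log n$. It would be interesting to know how far the number of containers in Lemma~\ref{matchcont} can be reduced.

\subsection{The critical window}
For complete $K$ with $b_1\ge2$, the number of missed vertices falls from $\Theta(1/p_K)$ to zero as $p$ grows from $cp_K$ to $Cp_K$. We do not know whether, for a fixed relative codegree $\delta>\delta^*(K)$, this happens at a single constant multiple of $p_K$.

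\end{document}
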